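\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Gradient of a polynomial near a fibre]{A short proof of the formulas
for the gradient of a polynomial at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from three elementary lemmas the formulas of Ch\k{a}dzy\'{n}ski and
Krasi\'{n}ski for the \L ojasiewicz exponent at infinity of the gradient near
a fibre of a polynomial in two complex variables.
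\end{abstract}
\maketitle

\section{Introduction}

Let $f\in\CC[x,y]$ be a polynomial of degree $n\geqslant1$. A number
$\lambda_0\in\CC$ is a regular value of $f$ at infinity if
$f:f^{-1}(U)\setminus C\to U$ is a trivial $C^\infty$-bundle for some
neighbourhood $U$ of $\lambda_0$ and some compact $C\subset\CC^2$. The other
numbers are the critical values at infinity, and their set is denoted by
$\Lambda(f)$. The growth of the gradient $\nabla f$ near the fibre
$f^{-1}(\lambda_0)$ is measured by the exponent
\begin{equation}\label{def}
\LL_{\infty,\lambda_0}(f):=\inf_\Phi\frac{\deg\nabla f\circ\Phi}{\deg\Phi}.
\end{equation}
The infimum runs over the curves $\Phi=(\varphi_1,\varphi_2)$, meromorphic at
$t=\infty$, with $\deg\Phi>0$ and $\deg(f-\lambda_0)\circ\Phi<0$. The degree
of a pair is the larger of the degrees of its components.

Ha \cite{H2} introduced an exponent of this kind and announced that it is
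less than $-1$ on $\Lambda(f)$ and non-negative elsewhere.
Ch\k{a}dzy\'{n}ski and Krasi\'{n}ski \cite{CK2} gave definition \eqref{def},
showed that it agrees with Ha's, and computed the exponent for every
$\lambda_0$ from a single resultant. Their formulas are the main result of
\cite{CK2} (Theorems 4.1, 4.4 and 4.5, summed up in Theorem 4.6; throughout
we refer to the arXiv version). In particular, the exponent is constant
outside $\Lambda(f)$.

The exponent has also been studied by other methods. Kuo and Parusi\'{n}ski
\cite{KP} use Newton polygons relative to an arc. Spodzieja \cite{Sp} and
Gwo\'{z}dziewicz and Spodzieja \cite{GS} use estimates of critical values
which come from the Koebe covering theorem. Gwo\'{z}dziewicz and P\l oski
\cite{GP} use local invariants of the pencil of projective curves associated
with $f$. For more variables see \cite{Sk} and \cite{RS}.

Our purpose is a short proof of all the formulas, with no restriction on
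$f$ or $\lambda_0$. The main point is to ask only whether there is a curve on
which the degrees of $f-\lambda_0$ and $f'_y$ are \emph{at most} two given
numbers $a$ and $b$. This is decided by linear inequalities in $a$ and $b$,
one for each monomial of the resultant. The critical values at infinity are
then handled by taking $a=b$, and all other values by letting $a\to0^-$. We
never compare the Puiseux roots of $f-\lambda_0$ with one another, and we use
no earlier result on \L ojasiewicz exponents.

Section 2 contains the three lemmas. In Section 3 we apply them to the
critical values at infinity. The formulas are stated and proved in Section 4
(Theorem \ref{main}). The sources of the ideas are given at the end of
Section 2.

It remains to fix the coordinates and to say what is quoted. Neither
$\Lambda(f)$ nor \eqref{def} is affected by a linear change of coordinates.
So, as in \cite{CK2}, we take
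\begin{equation}\label{form}
f(x,y)=y^n+w_1(x)y^{n-1}+\dots+w_n(x),\qquad\deg w_i\leqslant i,
\end{equation}
and we write, with new variables $\lambda$ and $u$,
\begin{equation}\label{res}
Q(x,\lambda,u):=\Res_y(f-\lambda,\,f'_y-u)
=\sum_{i=0}^N Q_i(\lambda,u)\,x^{N-i},\qquad Q_0\neq0.
\end{equation}
We quote two classical facts, both of which are quoted in \cite{CK2} as well.
The first is the Newton--Puiseux theorem. The second is the discriminant
criterion of Ha \cite{H1} and Krasi\'{n}ski \cite{K}: if $f$ has the form
\eqref{form} and $\Delta_0(\lambda)$ is the leading coefficient of
$\Res_y(f-\lambda,f'_y)$ as a polynomial in $x$, then
\begin{equation}\label{disc}
\Lambda(f)=\Delta_0^{-1}(0).
\end{equation}
The computation of the exponent does not depend on \eqref{disc}. The criterion
serves only to identify the exceptional set with $\Lambda(f)$, in Corollary
\ref{Lambda}.

\section{Auxiliary results}

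Let $\KK$ be the field of convergent Puiseux series at $x=\infty$, that is, of
the germs meromorphic at infinity in $x^{1/D}$ for some integer $D\geqslant1$.
By the Newton--Puiseux theorem $\KK$ is algebraically closed. The degree of a
series is the largest exponent occurring in it, and $\deg0=-\infty$. The degree
of a sum is at most the largest degree of a summand, with equality if only one
summand has that degree.

Fix $\lambda_0\in\CC$ and put
\[
p(Y):=f(x,Y)-\lambda_0\in\KK[Y],\qquad\text{so that}\qquad p'(Y)=f'_y(x,Y).
\]
The first lemma removes $f'_x$ from the problem.

\begin{lemma}\label{chain}
We have
\[
\LL_{\infty,\lambda_0}(f)=\inf\bigl\{\max(\deg p(y)-1,\ \deg p'(y)):\
y\in\KK,\ \deg p(y)<0\bigr\}.
\]
\end{lemma}

\begin{proof}
Every curve in \eqref{def} has $\deg\varphi_2\leqslant\deg\varphi_1$, for
otherwise \eqref{form} would give
$\deg(f-\lambda_0)\circ\Phi=n\deg\varphi_2>0$. Thus
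$D:=\deg\varphi_1=\deg\Phi$, and we may take a $D$-th root of $\varphi_1$ as
the parameter without changing any degree. So, up to reparametrization, the
curves in \eqref{def} are exactly the curves $(t^D,y(t^D))$ with $y\in\KK$ and
$\deg p(y)<0$. For such $y$ we have $\deg y\leqslant1$, and the quotient in
\eqref{def} equals $\max(\deg f'_x(x,y),\deg p'(y))$. Now
\[
\frac{d}{dx}\bigl(p(y)\bigr)=f'_x(x,y)+p'(y)\frac{dy}{dx},
\qquad\deg\frac{dy}{dx}\leqslant0 .
\]
Hence the maximum is unchanged if $f'_x(x,y)$ is replaced by
$\frac{d}{dx}(p(y))$. The latter has degree $\deg p(y)-1$, because
$\deg p(y)\neq0$.
\end{proof}

We turn to the resultant. Since $p$ is monic, for $v,u\in\KK$ we have
\begin{equation}\label{prod}
P(v,u):=Q(x,\lambda_0+v,u)=\prod_{y\in\KK,\ p(y)=v}\bigl(p'(y)-u\bigr),
\end{equation}
where the roots are counted with multiplicity. So the zeros of $P$ in $\KK^2$
are exactly the pairs $(p(y),p'(y))$, $y\in\KK$. Define
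\begin{align*}
s&:=\min\{i:\ Q_i(\lambda_0,0)\neq0\}\qquad(\min\emptyset:=\infty),\\
E&:=\{(i,j,k):\ j+k>0\text{ and }v^ju^k\text{ occurs in }
Q_i(\lambda_0+v,u)\}.
\end{align*}
The set $E$ is finite. It contains a triple with $k>0$, since $\deg_uP=n$ by
\eqref{prod}.

\begin{lemma}\label{crit}
Let $s<\infty$. For $a,b\in\mathbb{Q}$, conditions \textup{(i)} and
\textup{(ii)} are equivalent:
\begin{enumerate}
\item[(i)] $\deg p(y)\leqslant a$ and $\deg p'(y)\leqslant b$ for some
$y\in\KK$;
\item[(ii)] $ja+kb\geqslant i-s$ for some $(i,j,k)\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=\sum c_{jk}v^ju^k$ with $c_{jk}\in\CC[x]$; then $\deg c_{00}=N-s$.
Condition (i) fails exactly when $P$ has no zero with $\deg v\leqslant a$,
$\deg u\leqslant b$. Condition (ii) fails exactly when
\begin{equation}\label{dom}
\deg c_{jk}+ja+kb<\deg c_{00}\qquad\text{for all }(j,k)\neq(0,0).
\end{equation}

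If \eqref{dom} holds, then $\deg P(v,u)=\deg c_{00}$ whenever
$\deg v\leqslant a$ and $\deg u\leqslant b$, so $P$ has no such zero.
Conversely, suppose that $P$ has no such zero, and take an integer
$M>\deg_vP$. Then all the roots $\tau_l\in\KK$ of the polynomial
\[
W(T):=P(x^aT,\,x^bT^M)=\sum c_{jk}\,x^{ja+kb}\,T^{j+Mk}
\]
have positive degree. As $W=c_{00}\prod_l(1-T/\tau_l)$, the coefficient of
each positive power of $T$ has degree less than $\deg c_{00}$. The exponents
$j+Mk$ with $0\leqslant j<M$ are pairwise distinct, so this is \eqref{dom}.
\end{proof}

The last lemma moves a point to the nearest root of $p'$.

\begin{lemma}\label{near}
If $y\in\KK$ and $\deg p'(y)<0$, then $p'$ has a root $\gamma\in\KK$ with
\[
\deg p(\gamma)\leqslant\max(\deg p(y),\ \deg p'(y)).
\]
\end{lemma}

\begin{proof}
If $p'(y)=0$, take $\gamma=y$. Otherwise write
$p'(Y)=n\prod_{l=1}^{n-1}(Y-\gamma_l)$; here $n>1$, since $p'(y)\neq1$. Choose
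$\gamma$ among the $\gamma_l$ so that $h:=\gamma-y$ has the least degree. Then
$\deg h<0$, because $\sum_l\deg(y-\gamma_l)=\deg p'(y)<0$. In the identity
\[
\frac{d}{dT}\,p(y+hT)=h\,p'(y)\prod_{l=1}^{n-1}
\Bigl(1+\frac{h}{y-\gamma_l}\,T\Bigr)=:\sum_{\nu=0}^{n-1}e_\nu T^\nu
\]
each fraction $h/(y-\gamma_l)$ has degree at most $0$. Hence
$\deg e_\nu<\deg p'(y)$ for all $\nu$. Integrating term by term from $0$ to
$1$, we get $p(\gamma)=p(y)+\sum_\nu e_\nu/(\nu+1)$, and the assertion
follows.
\end{proof}

Each of these lemmas has antecedents. The chain rule argument of Lemma
\ref{chain} is used at several places in \cite{CK2}. The idea of reading
growth at infinity from the coefficients of a resultant belongs to P\l oski
\cite{P} and to Ch\k{a}dzy\'{n}ski and Krasi\'{n}ski \cite{CK1}. The fact
about zeros of $P$ behind Lemma \ref{crit} is standard in non-archimedean
geometry: it is an easy polydisc form of Kapranov's theorem \cite{EKL}, and we
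have proved it by Kronecker's substitution. Lemma \ref{near} is an ultrametric
relative of Smale's mean value inequality \cite{Sm}. Estimates of that type
were applied to the gradient at infinity in \cite{Sp} and \cite{GS}. In
\cite{KP} an arc is moved to a root of $f'_y$ by successive Newton
approximations; here one step is enough.

\section{Critical values at infinity}

In this section we treat the case $s>0$.

\begin{proposition}\label{polar}
Let $Q_0(\lambda_0,0)=0$. Put $m:=-\infty$ if $s=\infty$, and
\[
m:=\min_{(i,j,k)\in E}\frac{i-s}{j+k}\qquad\text{if }s<\infty.
\]
Then $m<0$, the polynomial $p'$ has a root $\gamma\in\KK$ with
$\deg p(\gamma)\leqslant m$, and
\[
\LL_{\infty,\lambda_0}(f)=m-1.
\]
\end{proposition}

\begin{proof}
If $s=\infty$, then $P(0,0)=0$. So $p$ and $p'$ have a common root $\gamma$,
and Lemma \ref{chain} gives $\LL_{\infty,\lambda_0}(f)=-\infty$.

Let $0<s<\infty$. The polynomial $Q_0$ is non-zero and vanishes at
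$(\lambda_0,0)$, so $E$ contains a triple with $i=0$. Hence $m$ is a negative
rational number. For $a=b$, condition (ii) of Lemma \ref{crit} says that
$a\geqslant m$. Therefore
\begin{equation}\label{min}
m=\min_{y\in\KK}\ \max(\deg p(y),\ \deg p'(y)),
\end{equation}
and Lemma \ref{chain} gives $\LL_{\infty,\lambda_0}(f)\geqslant m-1$. Apply
Lemma \ref{near} to a series $y$ at which the minimum \eqref{min} is attained.
We obtain $\gamma$ with $p'(\gamma)=0$ and $\deg p(\gamma)\leqslant m<0$.
Taking $y=\gamma$ in Lemma \ref{chain}, we get
$\LL_{\infty,\lambda_0}(f)\leqslant m-1$.
\end{proof}

\begin{corollary}\label{Lambda}
$\Lambda(f)=\{\lambda\in\CC:\ Q_0(\lambda,0)=0\}$.
\end{corollary}

\begin{proof}
By Proposition \ref{polar}, every zero of $Q_0(\lambda,0)$ is the constant term
of one of the series $f(x,\gamma)$, where $\gamma$ runs over the $n-1$ roots of
$f'_y(x,Y)$ in $\KK$. Thus $Q_0(\lambda,0)$ is not the zero polynomial. So it is
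the leading coefficient $\Delta_0$ of $Q(x,\lambda,0)$, and \eqref{disc}
applies.
\end{proof}

Proposition \ref{polar} takes the place of Theorems 3.3 and 3.4 of \cite{CK2}
and of the resultant formulas imported there from \cite{CK1}. Those two
theorems rest on the Kuo--Lu lemma \cite{KL}, on an identity for the contact
orders of the roots of $p$ (\cite{CK2}, Proposition 2.3), and on the theorem
that the exponent of a mapping is attained on the zero sets of its components.
None of these results has been needed above.

\section{Effective formulas for the exponent}

We can now prove the main theorem. By $\ord_{(\lambda_0,0)}$ we mean the order
of vanishing at $(\lambda_0,0)$, which is $+\infty$ for the zero polynomial. By
$\deg_uQ_i$ we mean the degree in $u$ of the polynomial $Q_i(\lambda,u)$ in
two variables.

\begin{theorem}[Ch\k{a}dzy\'{n}ski--Krasi\'{n}ski]\label{main}
Let $f$ and $Q$ be as in \eqref{form} and \eqref{res}, and let
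$\lambda_0\in\CC$. Then $\lambda_0\in\Lambda(f)$ if and only if
$Q_0(\lambda_0,0)=0$, and the exponent is given as follows.
\begin{enumerate}
\item[(i)] If $Q_i(\lambda_0,0)=0$ for all $i$, then
$\LL_{\infty,\lambda_0}(f)=-\infty$.

\item[(ii)] If $Q_0(\lambda_0,0)=\dots=Q_r(\lambda_0,0)=0\neq
Q_{r+1}(\lambda_0,0)$, where $0\leqslant r<N$, then
\[
\LL_{\infty,\lambda_0}(f)=-1-\left[\min_{0\leqslant i\leqslant r}
\frac{\ord_{(\lambda_0,0)}Q_i}{r+1-i}\right]^{-1}\in(-\infty,-1).
\]

\item[(iii)] If $Q_0(\lambda_0,0)\neq0$ and $\deg_uQ_0=0$, then
\[
\LL_{\infty,\lambda_0}(f)=\left[\max_{1\leqslant i\leqslant N}
\frac{\deg_uQ_i}{i}\right]^{-1}\in(0,\infty).
\]

\item[(iv)] If $Q_0(\lambda_0,0)\neq0$ and $\deg_uQ_0>0$, then
$\LL_{\infty,\lambda_0}(f)=0$.
\end{enumerate}
Each of the four implications can be reversed.
\end{theorem}

\begin{proof}
The first assertion is Corollary \ref{Lambda}, and (i) is the case $s=\infty$
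of Proposition \ref{polar}.

In (ii) we have $s=r+1$. Since $m<0$, only the triples with $i\leqslant r$
matter in the definition of $m$. For a fixed $i\leqslant r$ with $Q_i\neq0$,
the negative number $(i-s)/(j+k)$ is least when $j+k$ is least, that is, when
$j+k=\ord_{(\lambda_0,0)}Q_i$. Thus
\[
m=-\max_{0\leqslant i\leqslant r}\frac{r+1-i}{\ord_{(\lambda_0,0)}Q_i},
\]
and (ii) follows from Proposition \ref{polar}.

We prove (iii) and (iv) together. Here $s=0$. Put
\[
\delta:=\min\Bigl\{\frac ik:\ (i,j,k)\in E,\ k>0\Bigr\}
=\min\Bigl\{\frac{i}{\deg_uQ_i}:\ \deg_uQ_i>0\Bigr\}.
\]
The two minima agree because a shift of $\lambda$ preserves $\deg_uQ_i$. In
case (iv) we have $\delta=0$, while in case (iii) $\delta$ is positive and
equal to the stated value. So we have to show that
$\LL_{\infty,\lambda_0}(f)=\delta$.

If $a<0$ and $b<\delta$ are rational, then every $(i,j,k)\in E$ satisfies
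\[
ja+kb<k\delta\leqslant i,
\]
the first inequality being strict because $j+k>0$. By Lemma \ref{crit}, no
$y\in\KK$ has both $\deg p(y)<0$ and $\deg p'(y)<\delta$. Hence
$\LL_{\infty,\lambda_0}(f)\geqslant\delta$ by Lemma \ref{chain}.

Now take $(i,j,k)\in E$ with $k>0$ and $i=k\delta$. For a rational
$\varepsilon>0$ put
\[
a:=-k\varepsilon<0,\qquad b:=\delta+j\varepsilon\geqslant0.
\]
Then $ja+kb=i$, so Lemmas \ref{crit} and \ref{chain} give
$\LL_{\infty,\lambda_0}(f)\leqslant\max(a-1,b)=\delta+j\varepsilon$. Letting
$\varepsilon\to0$, we obtain $\LL_{\infty,\lambda_0}(f)\leqslant\delta$.

Finally, the four hypotheses cover all cases and lead to pairwise disjoint
ranges of values. This gives the reverse implications.
\end{proof}

The number $\delta$ does not involve $\lambda_0$. So we have also proved the
following statement, which contains Ha's characterization of $\Lambda(f)$.

\begin{corollary}
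If $\lambda\in\Lambda(f)$, then $-\infty\leqslant\LL_{\infty,\lambda}(f)<-1$.
On $\CC\setminus\Lambda(f)$ the exponent $\LL_{\infty,\lambda}(f)$ takes a
single value, which is positive if $\deg_uQ_0=0$ and zero if
$\deg_uQ_0>0$.\qed
\end{corollary}

\begin{remark}
In \cite{CK2}, cases (iii) and (iv) are treated by separate constructions of
sequences of curves, in order to allow for an infimum in \eqref{def} that is
not attained. In the proof above, that possibility is accounted for by the
term $j\varepsilon$.
\end{remark}

We close with three polynomials from \cite{CK2}, which between them exhibit
all four cases of Theorem \ref{main}.

\begin{example}
(a) If $f=y^2+x$, then $Q=4x+(u^2-4\lambda)$. By (iii),
$\LL_{\infty,\lambda}(f)=1/2$ for every $\lambda$. This value is attained on
the curve $(\lambda-t^2,t)$. (The arXiv version of \cite{CK2} prints $1$ here.)

(b) If $f=y^3+xy^2+y$, then
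\[
Q=-4\lambda x^3+(u^2-1)x^2+18\lambda x+(27\lambda^2+4-3u^2-u^3).
\]
Hence $\Lambda(f)=\{0\}$. Case (ii) with $r=0$ gives $\LL_{\infty,0}(f)=-2$,
and case (iii) gives $\LL_{\infty,\lambda}(f)=1/2$ for $\lambda\neq0$.

(c) If $f=y^2$, then $Q=Q_0=u^2-4\lambda$. Case (i) gives
$\LL_{\infty,0}(f)=-\infty$, and case (iv) gives $\LL_{\infty,\lambda}(f)=0$
for $\lambda\neq0$.
\end{example}

\end{document}
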